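\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem*{knownthm}{Strong Embedding Theorem}
\newtheorem*{mainthm}{Pr\"ufer Rank Theorem}
\newtheorem*{Lthm}{$L^*$ Theorem}
\theoremstyle{definition}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\newenvironment{verification}{\begin{proof}[Verification]}{\end{proof}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\NTA}{\mathrm{NTA}_2}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{Strongly Embedded Subgroups in Odd Type Groups\\ of Finite Morley Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

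\begin{document}
\maketitle

\begin{abstract}
The Cherlin-Zilber conjecture predicts that a connected group of finite
Morley rank and odd type with a strongly embedded subgroup $M$ has
Pr\"ufer 2-rank one. This is known for minimal connected simple groups,
and the uniqueness case for $K^*$-groups is settled by reducing to them.
We prove it with no inductive hypothesis on the ambient group, provided
that the connected solvable radical of $M$ contains an involution, or that
$M$ has only finitely many involutions. This eliminates the uniqueness case
for $L^*$-groups satisfying the condition $\NTA$ of Burdges and Cherlin.
Together with their work, it shows that a simple group of this kind with
Pr\"ufer 2-rank at least three is algebraic.
\end{abstract}

\section{Introduction}

According to the Cherlin-Zilber conjecture, an infinite simple group of
finite Morley rank is an algebraic group over an algebraically closed
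field. By \cite{ABC} and \cite{BBC}, a counterexample which contains an
involution has {\em odd type}: its Sylow 2-subgroups are finite extensions
of nontrivial 2-tori. The analysis of such groups divides into a generic
case, where one recognizes a Chevalley group, and a {\em uniqueness case},
where a single proper subgroup absorbs the 2-local structure.

For $K^*$-groups, whose proper definable infinite simple sections are
algebraic, Borovik, Burdges and Nesin \cite{BBN} proved the following,
along with further information about $M$.

\begin{knownthm}
Let $G$ be a simple $K^*$-group of finite Morley rank and odd type, of
normal 2-rank at least 3 and Pr\"ufer 2-rank at least 2. If $G$ has a proper
2-generated core $M$, then $M$ is strongly embedded and $G$ is minimal
connected simple.
\end{knownthm}

Burdges, Cherlin and Jaligot \cite{BCJ} showed that this configuration does
not occur. Another proof is in \cite[\S11]{ABF}, and Deloro and Jaligot
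\cite{DJ} extended the result to solvable strongly embedded subgroups of
$N_\circ^\circ$-groups. All of these arguments assume that the local
subgroups of $G$ are solvable.

Such an assumption is not available if one wants to treat odd type without
first excluding simple groups with no involutions. The appropriate class is
then that of {\em $L^*$-groups}, whose proper definable connected simple
sections are algebraic or of degenerate type. Burdges and Cherlin
\cite{BC08} carried the reduction to strong embedding over to $L^*$-groups
of 2-rank at least 3. They observed that no counterpart of \cite{BCJ} was
known there, and they obtained a contradiction for groups with no unipotent
torsion at any prime. In \cite{BC22} they add the condition $\NTA$, that
definable automorphism groups of definable simple sections of degenerate
type are again of degenerate type. They prove that in Pr\"ufer 2-rank at
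least 3 the group is then either algebraic or has a strongly embedded
subgroup. See \cite{Ch24} for a survey.

We remove this last alternative. Our main result assumes neither simplicity
nor any inductive hypothesis.

\begin{mainthm}
Let $G$ be a connected group of finite Morley rank and odd type with
Pr\"ufer 2-rank $n\geq2$. Suppose that $M$ is a definable strongly embedded
subgroup of $G$.
\begin{enumerate}
\item No definable connected solvable normal subgroup of $M$ contains an
involution.
\item Let $N$ be a definable connected normal subgroup of $M$ without
involutions, such that $M/N$ has only finitely many involutions. Then $N$
contains a nontrivial $p$-unipotent subgroup for every prime $p$ dividing
$2^n-1$.
\end{enumerate}
\end{mainthm}

Thus a strongly embedded subgroup which is solvable, or which has finitely
many involutions, forces Pr\"ufer 2-rank one. The bound is sharp, as shown
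by the subgroup $\K^\times$ of $\K_+\rtimes\K^\times$, for $\K$
algebraically closed of characteristic not 2. For the classification we
obtain the following.

\begin{Lthm}
Let $G$ be a simple $L^*$-group of finite Morley rank and odd type which
satisfies $\NTA$.
\begin{enumerate}
\item If $G$ has a definable strongly embedded subgroup, then $\pr_2(G)=1$.
\item If $m_2(G)\geq3$, then $G$ has no proper 2-generated core, and
$G=\gen{C_G^\circ(v):v\in E^\#}$ for every four-subgroup $E$.
\item If $\pr_2(G)\geq3$, then $G$ is algebraic.
\end{enumerate}
In 1 and 2, one may replace $\NTA$ by the assumption that $G$ has no
nontrivial $p$-unipotent subgroup for some prime $p$ dividing
$2^{\pr_2(G)}-1$.
\end{Lthm}

A $K^*$-group of odd type satisfies $\NTA$ vacuously, so part 2 contains the
combined outcome of \cite{BBN} and \cite{BCJ}. Part 3 extends the theorem of
\cite{Bu09} on $K^*$-groups. It is the only statement here that depends on
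the manuscript \cite{BC22}.

One would like to know that Pr\"ufer 2-rank at least 2 excludes strong
embedding with no condition on $M$ at all. We do not prove this, even for
$L^*$-groups. Proposition~\ref{residual} records what an $L^*$
counterexample would have to contain.

The proof studies the action of $G$ on the cosets of $M$. A homomorphism
$M\to\Z/p\Z$ is transported to every point stabilizer, and two of these
homomorphisms never agree on a two-point stabilizer. We contradict this in
two ways. The first is a rank version of the Cauchy-Schwarz inequality for
numbers of fixed points, suggested by Mackey's formula for induced
characters. The second is a maximality argument, modelled on Bender's use of
$p$-subgroups fixing two points \cite{Be}.

\section{Background}\label{sec:BG}

We follow the terminology of \cite{BN}, and use Zilber's indecomposability
theorem without comment. We write $d(A)$ for the definable hull of $A$,
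$I(H)$ for the set of involutions of $H$, and $m_2$ and $\pr_2$ for the
2-rank and the Pr\"ufer 2-rank. A {\em $2^\perp$-group} is a group without
involutions. A {\em $p$-torus} is a divisible abelian $p$-group, and a
{\em decent torus} is the definable hull of a divisible abelian torsion
group. A {\em $p$-unipotent} group is a definable connected nilpotent
$p$-group of bounded exponent. A group has {\em $p^\perp$ type} if it has no
nontrivial $p$-unipotent subgroup, and {\em degenerate type} if its Sylow
2-subgroups are finite.

All groups below have finite Morley rank. The hypotheses and conclusions of
the Pr\"ufer Rank Theorem are unaffected by elementary extension, so we take
the ambient structure to be sufficiently saturated.

\subsection{Torsion and tori}

\begin{fact}[{\cite[Exercises 10, 11, p.~93]{BN}}]\label{lift}\
\begin{enumerate}
\item If $Y$ is a definable normal subgroup of $H$ and $aY$ is a $p$-element
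of $H/Y$, then $aY$ contains a $p$-element.
\item For any element $a$, the group $d(a)$ is the direct product of a
divisible abelian group and a finite cyclic group. It has only finitely many
elements of each finite order.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Theorems 10.11, 9.29]{BN}; \cite{PW}}]\label{sylow}
Sylow 2-subgroups are conjugate, and they map onto Sylow 2-subgroups in
definable quotients. In a connected solvable group they are connected.
\end{fact}

\begin{fact}[{\cite{Ch05}; \cite[6.16]{BN}}]\label{tori}
The maximal decent tori of a group $H$ are $H^\circ$-conjugate. Hence so are
its maximal $p$-tori, and every $p$-torus commutes with a maximal 2-torus of
$H$. For a $p$-torus $\theta$ we have $N_H^\circ(\theta)=C_H^\circ(\theta)$.
\end{fact}

\begin{fact}[{\cite[Theorems 1, 5]{BBC}}]\label{degen}
A connected group $H$ of degenerate type has no involutions. If a four-group
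$E$ acts definably on such a group, then $H=\gen{C_H^\circ(v):v\in E^\#}$.
\end{fact}

A Sylow $p$-subgroup means a maximal locally finite $p$-subgroup.

\begin{fact}[\cite{BC09}]\label{semisimple}\
\begin{enumerate}
\item If $a$ is a generic element of a connected group $H$, then $d(a)$
contains a maximal $p$-torus of $H$. If $H$ has $p^\perp$ type, then $d(a)$
is $p$-divisible.
\item If $H$ is connected of $p^\perp$ type and $\theta$ is a maximal
$p$-torus of $H$, then every $p$-element of $C_H(\theta)$ lies in $\theta$.
\item In a group of $p^\perp$ type, the Sylow $p$-subgroups are conjugate,
and each is a finite extension of a $p$-torus.
\end{enumerate}
\end{fact}

It follows that $p^\perp$ type passes to definable quotients. Indeed, if
$U/Y$ is $p$-unipotent and $U$ has $p^\perp$ type, then a generic element of
$U^\circ$ maps to a generic element of $U/Y$ which generates a finite
$p$-divisible $p$-group. So $U/Y=1$.

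\subsection{Solvable groups and fields}

\begin{fact}\label{solv}
Let $H$ be a connected solvable group.
\begin{enumerate}
\item $H'$ is nilpotent {\rm\cite[Corollary 9.9]{BN}}. If $H$ has odd type,
then $H'$ is a $2^\perp$-group {\rm\cite[Lemma 3.2]{CJ}}.
\item $H$ has a largest $p$-unipotent subgroup $U_p(H)$
{\rm(Nesin; see \cite[\S3]{BCJ})}.
\item If $H$ is nilpotent, then $H=U_p(H)H_1$, where $H_1$ is a definable
connected characteristic subgroup which commutes with $U_p(H)$ and meets it
in a finite group {\rm\cite[Theorems 6.8, 6.9]{BN}}.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Theorem 3.8]{Po}; \cite[Theorem 1.2]{MP}}]\label{linear}
Let a connected group $H$ with infinite center act definably and faithfully
on an infinite abelian group $A$ which has no proper infinite definable
$H$-invariant subgroup. Then $A$ is definably a finite-dimensional vector
space over a definable algebraically closed field, and $H$ acts linearly.
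\end{fact}

\begin{fact}[{\cite{Wa}; see \cite[\S I.4]{ABC}}]\label{wagner}
If $\K$ is a field of finite Morley rank and positive characteristic, then
every definable subgroup of $\K^\times$ is the definable hull of its torsion.
\end{fact}

\section{Uniqueness subgroups}\label{sec:Unique}

A proper definable subgroup $M$ of $G$ is {\em strongly embedded} if
$I(M)\neq\emptyset$, while $M\cap M^g$ is a $2^\perp$-group whenever
$g\notin M$. For a Sylow 2-subgroup $\Sigma$ of $G$, the
{\em 2-generated core} $\Gamma_{\Sigma,2}(G)$ is the smallest definable
subgroup containing $N_G(E)$ for each elementary abelian $E\leq\Sigma$ of
rank at least 2.

\begin{fact}[{\cite[Theorem 10.19]{BN}}]\label{conj}
A strongly embedded subgroup $M$ of $G$ contains a Sylow 2-subgroup of $G$.
Each of $G$ and $M$ has a single conjugacy class of involutions.
\end{fact}

In this section $G$ is connected of odd type and $M$ is strongly embedded in
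$G$. Let $X$ be the set of right cosets of $M$. We write $M_x$ for the
stabilizer of $x\in X$, and $K_{xy}=M_x\cap M_y$ for $x\neq y$. Every
involution $u$ fixes exactly one point of $X$, and this point is therefore
fixed by $C_G(u)$.

The arguments in the first lemma are classical (compare \cite{Be} and
\cite[\S10.5]{BN}). The degree computation in part 3 is of the kind used in
\cite{BBC}.

\begin{lemma}\label{basic}
Let $x\neq y$ be points of $X$, and let $u\in I(M_x)$ and $v\in I(M_y)$.
\begin{enumerate}
\item There is a unique involution $w\in G$ with $u^w=v$. It interchanges
$x$ and $y$.
\item If a definable subgroup $H$ contains $u$ and $v$, then all involutions
of $H$ are $H$-conjugate.
\item $C_G(u)$ is connected.
\item If $w$ is any involution interchanging $x$ and $y$, then every coset
of $M_x^\circ$ in $M_x$ contains an element of $K_{xy}$ inverted by $w$.
\end{enumerate}
\end{lemma}

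\begin{proof}
Both $u$ and $v$ invert $d(uv)$. An involution of $d(uv)$ would commute with
both, and so fix $x$ and $y$. Thus $d(uv)$ has no involutions, and $uv=s^2$
for some $s\in d(uv)$. Then $w=us$ is an involution and $u^w=us^2=v$. It lies
in every definable subgroup containing $u$ and $v$. Hence two involutions of
$H$ with different fixed points are $H$-conjugate, and 2 follows.

Suppose that $w'\neq w$ is another involution with $u^{w'}=v$. Then $a=ww'$
centralizes $u$ and is inverted by $w$. If $a$ is an involution, then its
fixed point is $x$, and $w$ fixes $x$, which is false. Otherwise
$C_G(a)\gen{w}$ has a subgroup of index two containing $u$ but not $w$,
against 2. This proves 1.

By 1, for each $g\notin M_x$ the coset $C_G(u)g$ contains exactly one
involution. So multiplication is a definable bijection
\[ C_G(u)\times(I(G)\setminus M_x)\longrightarrow G\setminus M_x. \]
The right side has Morley degree one, which gives 3.

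For 4, let $m\in M_x$. By 1 there is an involution $w'$ with
$u^{w'}=u^{mw}$, and $w'$ interchanges $x$ and $y$. The element $a=w'w$ lies
in $K_{xy}$, is inverted by $w$, and satisfies $u^a=u^m$. So
$a\in C_G(u)m\subseteq M_x^\circ m$.
\end{proof}

Let $\chi:M\to\Z/p\Z$ be a homomorphism which is trivial on $M^\circ$.
Conjugation transports $\chi$ to homomorphisms $\chi_x:M_x\to\Z/p\Z$
satisfying
\[ \chi_{x^g}(a^g)=\chi_x(a)\qquad(a\in M_x,\ g\in G). \]

\begin{lemma}\label{disagree}
If $p$ is odd and $\chi\neq0$, then $\chi_x$ and $\chi_y$ have different
restrictions to $K_{xy}$, for all $x\neq y$.
\end{lemma}

\begin{proof}
Let $w$ be an involution interchanging $x$ and $y$. By Lemma~\ref{basic}(4),
$w$ inverts some $a\in K_{xy}$ with $\chi_x(a)\neq0$. Then
$\chi_y(a)=\chi_x(a^w)=-\chi_x(a)$.
\end{proof}

We come to the counting argument. Name the elements of a small elementary
submodel over which $M$ is defined, so that every $\chi$ as above is
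$\emptyset$-definable. We write $\rk(b/c)$ for the Morley rank of the type of
$b$ over $c$, and recall that this rank is additive in $G^{\mathrm{eq}}$. Put
\[ Z=\{(a,x,y): x\neq y,\ a\in K_{xy}\}. \]
A triple in $Z$ is {\em generic} if its type has rank $\rk Z$. A pair $(x,y)$
is {\em large} if it occurs in a generic triple. A large pair need not be
generic in $X\times X$.

\begin{lemma}\label{count}\
\begin{enumerate}
\item If $(x,y)$ is large, then every coset of $K_{xy}^\circ$ in $K_{xy}$
contains an element $a$ such that $(a,x,y)$ is generic.
\item If $(a,x,y)$ is generic, then $x\notin\acl(a)$. Moreover, $(a,x,x')$
is generic for some $x'$ which has the same type as $x$ over $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $a\in K_{xy}$ we have $\rk(a,x,y)\leq\rk(x,y)+\rk K_{xy}$, and
equality is attained in each coset of $K_{xy}^\circ$. This proves 1.

The triples lying over the $G$-orbit of one pair $(x,y)$ form a set of rank
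$\rk(G/K_{xy})+\rk K_{xy}$. Thus $\rk Z\geq\rk G$.

Let $(a,x,y)$ be generic, and let $h$ be the larger of $\rk(x/a)$ and
$\rk(y/a)$. If $h=0$, then $\rk(a)=\rk Z\geq\rk G$, so $a$ is generic in
$G$. By Fact~\ref{semisimple}(1), $d(a)$ then contains an involution, which
is impossible since $d(a)\leq K_{xy}$. So $h>0$.

Choose $z\in\{x,y\}$ with $\rk(z/a)=h$. Let $z'$ have the same type as $z$
over $a$ and be independent from $z$ over $a$. Then $z'\neq z$, so
$(a,z,z')\in Z$, and
\[ \rk(a)+2h=\rk(a,z,z')\leq\rk Z\leq\rk(a)+\rk(x/a)+\rk(y/a)\leq\rk(a)+2h. \]
Equality holds throughout. In particular $\rk(x/a)=h$, so we may take $z=x$,
and 2 follows.
\end{proof}

\section{Local analysis}\label{sec:Local}

The lemmas of this section concern the internal structure of $M$. Throughout,
$G$ is connected of odd type with Pr\"ufer 2-rank $n\geq2$, and $M$ is
strongly embedded in $G$. We fix a maximal 2-torus $T$ of $M$ and put
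$V=\Omega_1(T)$, an elementary abelian group of order $2^n$.

\begin{hypothesis}\label{hyp}
$N$ is a definable connected normal $2^\perp$-subgroup of $M$, and $M/N$ has
only finitely many involutions.
\end{hypothesis}

\begin{lemma}\label{structure}
Assume Hypothesis~\ref{hyp}.
\begin{enumerate}
\item $[M^\circ,V]\leq N$, and $NV$ is a normal subgroup of $M$ containing
$I(M)$.
\item If a 2-subgroup of $M$ contains a maximal 2-torus $T_1$, then all its
involutions lie in $T_1$.
\item $|M:M^\circ|=2^n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\bar M=M/N$. The connected group $\bar M^\circ$ centralizes the finite
set $I(\bar M)$, so it centralizes $\bar V$. Since $M=M^\circ N_M(T)$, the
group $\bar V$ is normal in $\bar M$. Now 1 follows from Fact~\ref{conj}.
A 2-subgroup of $M$ meets $NV$ in a group of order at most
$2^n=|\Omega_1(T_1)|$, which gives 2.

By Fact~\ref{conj}, $M$ is transitive on $\bar V^\#$. For $u\in V^\#$, the
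involutions of $Nu$ are $N$-conjugate by Fact~\ref{sylow}. So the stabilizer
of $\bar u$ is $NC_G(u)$. This group contains $M^\circ$, and it is connected
by Lemma~\ref{basic}(3). This proves 3.
\end{proof}

The next lemma will be combined with the counting argument.

\begin{lemma}\label{coprime}
Assume Hypothesis~\ref{hyp}, and let $p$ be an odd prime such that $N$ has
$p^\perp$ type. Then every $p$-element $c$ of $M^\circ$ centralizes an
$M$-conjugate of $V$.
\end{lemma}

\begin{proof}
The group $Y=N\gen{c}$ is a definable $2^\perp$-group of $p^\perp$ type, and
$V$ normalizes it. Let $D$ be the definable hull of a Sylow $p$-subgroup of
$Y$ containing $c$. By Fact~\ref{semisimple}(3), $D^\circ=d(\theta)$ for a
maximal $p$-torus $\theta$ of $N$, the quotient $D/d(\theta)$ is a finite
$p$-group, and $YV=Y\,N_{YV}(D)$. By Fact~\ref{sylow}, $N_{YV}(D)$ contains a
conjugate $V_1$ of $V$. Both $D$ and $V_1$ normalize $\theta$, which is the
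$p$-torsion of $D^\circ$.

By Fact~\ref{tori}, $C_M(\theta)$ contains a maximal 2-torus $T_1$ of $M$.
By Fact~\ref{sylow} and Lemma~\ref{structure}(2), every involution of
$N_M(\theta)$ is conjugate in $N_M(\theta)$ to an element of $T_1$. Hence
$V_1$ centralizes $\theta$, and
\[ [D,V_1]\leq D\cap C_N(\theta). \]
Each coset of $d(\theta)$ in $D\cap C_N(\theta)$ contains a $p$-element by
Fact~\ref{lift}(1), and this element lies in $\theta$ by
Fact~\ref{semisimple}(2). Thus $[D,V_1]\leq d(\theta)$. So for
$v\in V_1^\#$, the involution $v^c$ lies in $v\,d(\theta)$. As $d(\theta)$ is
a $2^\perp$-group centralized by $v$, we get $v^c=v$.
\end{proof}

We now consider the situation of part 1 of the theorem. Let $S$ be the
subgroup generated by the $M$-conjugates of $d(T)$. It is definable,
connected, and normal in $M$.

\begin{lemma}\label{solvable}
Suppose that some definable connected solvable normal subgroup of $M$
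contains an involution. Then $S$ is solvable, and Hypothesis~\ref{hyp} holds
for the nilpotent group $N=S'$. Moreover
\[ M^\circ=N\,C_M^\circ(T)\qquad\text{and}\qquad N=[N,d(T)]. \]
\end{lemma}

\begin{proof}
The given subgroup contains $V$, by Fact~\ref{conj}. Its Sylow 2-subgroups
are 2-tori by Fact~\ref{sylow}, so they are maximal 2-tori of $M$. Being
normal, it contains $S$. By Fact~\ref{solv}(1), $N=S'$ is a nilpotent
$2^\perp$-group. The involutions of $M/N$ lift to involutions of $M$, so they
lie in the abelian group $S/N$ and are finite in number.

The maximal 2-tori of $M$ are $S$-conjugate. Hence $S=N\,d(T)$, and the
Frattini argument with Fact~\ref{tori} gives
$M^\circ=S\,C_M^\circ(T)=N\,C_M^\circ(T)$. The subgroup $[N,d(T)]\,d(T)$ is
normal in $S$ and contains $d(T)$, so it equals $S$. Therefore $S/[N,d(T)]$
is abelian, and $N=[N,d(T)]$.
\end{proof}

\begin{lemma}\label{unipotent}
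In the situation of Lemma~\ref{solvable}, let $p$ be an odd prime and
$P=U_p(N)$.
\begin{enumerate}
\item If $U$ is a $p$-unipotent subgroup of $M$, then $T$ normalizes $PU$.
\item Let $B$ be a definable subgroup of $M$ such that $B/B^\circ$ is a
$p$-group and $B$ contains no nontrivial $q$-torus for any prime $q$. Then
$B$ acts nilpotently on $P$, that is, $[P,B,\dots,B]=1$ for sufficiently many
copies of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $[M^\circ,T]\leq N$, the torus $T$ normalizes the connected solvable group
$NU$, and hence normalizes $U_p(NU)$. Now $U_p(NU)=(U_p(NU)\cap N)U$, and the
first factor has connected component $P$. By connectedness $U_p(NU)=PU$. This
proves 1.

For 2, write $N=PN_1$ as in Fact~\ref{solv}(3), and put $A=P/P'$. Then $N$
acts trivially on $A$. From $N=[N,d(T)]$ we see that $[P,d(T)]$ has finite
index in $P$, and so equals $P$. Hence $A=[A,d(T)]$.

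Choose a finite subgroup $T_0$ of $T$ with $C_A(T_0)=C_A(T)$. Since $p$ is
odd, $A=C_A(T_0)\oplus[A,T_0]$. The group $d(T)$ acts trivially on
$A/[A,T_0]$, so $C_A(T_0)=0$. Thus the idempotent
$|T_0|^{-1}\sum_{t\in T_0}t$ annihilates $A$. It follows that $T$ acts
nontrivially on every nontrivial $T$-invariant section of $A$.

Take a maximal chain of definable connected $M^\circ$-invariant subgroups of
$A$, and let $A_0$ be one of its factors. By Lemma~\ref{solvable} and the
preceding paragraph, the image of $d(T)$ in $M^\circ/C_{M^\circ}(A_0)$ is
central and infinite. By Fact~\ref{linear}, $M^\circ$ acts on $A_0$ through a
definable subgroup of $\GL_k(\K)$, where $\K$ is algebraically closed of
characteristic $p$. Let $L$ be the image of $B^\circ$.

Let $b\in B^\circ$. The divisible group $d(b)^\circ$ is torsion-free, by our
assumption on $B$. By Fact~\ref{lift}(1), so are its images under definable
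homomorphisms. Put its image in $L$ in triangular form. The diagonal entries
are trivial by Fact~\ref{wagner}. So this image is a $p$-group, and hence is
trivial. Thus $L$ is periodic, and by saturation it has bounded exponent. Its
Zariski closure is a connected linear algebraic group of bounded exponent,
and is therefore unipotent.

This shows that $B^\circ$ acts nilpotently on $A$. The factors of the series
$A\geq[A,B^\circ]\geq[A,B^\circ,B^\circ]\geq\cdots$ are abelian $p$-groups of
bounded exponent, on which the finite $p$-group $B/B^\circ$ acts nilpotently.
So $B$ acts nilpotently on $A$. Finally, $P$ is nilpotent, and each of its
lower central factors is a $B$-equivariant image of a tensor power of $A$.
\end{proof}

\section{Proof of the Pr\"ufer Rank Theorem}\label{sec:Proof}

We prove the two parts together for as long as possible. Fix one of them, fix
$n\geq2$, and for part 2 fix also the prime. Let $G$ be a counterexample of
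least Morley rank. In a counterexample to part 1 we take $N=S'$, as in
Lemma~\ref{solvable}. So Hypothesis~\ref{hyp} holds in either case. We keep
the notation of \S\S\ref{sec:Unique} and \ref{sec:Local}.

\begin{claim}\label{faithful}
We may assume that no nontrivial subgroup of $M$ is normal in $G$.
\end{claim}

\begin{verification}
The kernel $Y$ of the action on $X$ is a definable $2^\perp$-group. By Facts
\ref{lift}(1) and \ref{sylow}, $G/Y$ has odd type and Pr\"ufer 2-rank $n$, and
$M/Y$ is strongly embedded in it. A counterexample to part 1 clearly remains
one. For part 2, the group $NY/Y$ is a $2^\perp$-group, and it has $p^\perp$
type by the remark after Fact~\ref{semisimple}. The involutions of $M/NY$
lift to involutions of $M/N$, so they are finite in number. Thus we may
replace $G$ by $G/Y$.
\end{verification}

The next claim is the ``black hole'' principle of \cite{BBN,BCJ}. Here it
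comes from the minimal choice of $G$.

\begin{claim}\label{hole}
If a proper definable subgroup $H$ of $G$ contains an $M$-conjugate of $V$,
then $H^\circ\leq M$.
\end{claim}

\begin{verification}
We may suppose that $V\leq H$. If $H^\circ$ has degenerate type, apply
Fact~\ref{degen} to a four-subgroup of $V$. So suppose that $H^\circ$ has odd
type and is not contained in $M$. Then $H$ contains involutions with
different fixed points. By Lemma~\ref{basic}(2) all its involutions are
conjugate, so $V\leq H^\circ$. Hence $M_1=H^\circ\cap M$ is strongly embedded
in $H^\circ$.

Let $T_1$ be a maximal 2-torus of $M_1$, and let $\bar V_1\leq\bar V$ be the
image of $\Omega_1(T_1)$ in $M/N$. As $M_1=M_1^\circ N_{M_1}(T_1)$ and
$M_1^\circ$ centralizes $\bar V$, the group $\bar V_1$ is $M_1$-invariant.
The involutions of $M_1$ are $M_1$-conjugate, so $\bar V_1=\bar V$. Thus
$H^\circ$ has Pr\"ufer 2-rank $n$.

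Now $H^\circ$ is a smaller counterexample. For part 1, use the normal
subgroup $(S\cap H)^\circ$ of $M_1$, which contains $T_1$. For part 2, use
$(N\cap H)^\circ$.
\end{verification}

\begin{claim}\label{ptorsion}
For every prime $p$ dividing $2^n-1$, the group $N$ contains a nontrivial
$p$-unipotent subgroup.
\end{claim}

\begin{verification}
Suppose that $N$ has $p^\perp$ type. Let $(x,y)$ be a large pair, and put
\[ K=K_{xy},\qquad L_x=K\cap M_x^\circ,\qquad L_y=K\cap M_y^\circ. \]
We first show that
\begin{equation}\label{pprime}
\text{the order of $L_xL_y/L_y$ is prime to $p$.}
\end{equation}
If not, Lemma~\ref{count}(1) provides a generic triple $(a,x,y)$ such that
$a\in L_x$ has order $p$ modulo $L_y$. By Fact~\ref{lift}, $d(a)$ contains a
nontrivial $p$-element $c$, and $c\in\acl(a)$. Since $c\in M_x^\circ$,
Lemma~\ref{coprime} shows that $H=C_G(c)$ contains a conjugate of $V$ lying
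in $M_x$. By Claims \ref{faithful} and \ref{hole}, $H^\circ\leq M_x$, so the
orbit $x^H$ is finite. By Lemma~\ref{basic}(2), this orbit is exactly the set
of points fixed by some involution of $H$, so it is definable over $c$. Hence
$x\in\acl(a)$, against Lemma~\ref{count}(2). This proves \eqref{pprime}.

Let $w$ be an involution interchanging $x$ and $y$. It normalizes $K$ and
interchanges $L_x$ and $L_y$. By Lemma~\ref{basic}(4),
$K/L_y\cong M_y/M_y^\circ$, and $w$ inverts $K/L_xL_y$. So $K/L_xL_y$ is an
abelian quotient of $M/M^\circ$. Its order is divisible by $p$, by
\eqref{pprime} and Lemma~\ref{structure}(3). We may therefore fix a nonzero
homomorphism $\chi:M\to\Z/p\Z$ which is trivial on $M^\circ$.

For any large pair $(x,y)$, statement \eqref{pprime} shows that the
restriction of $\chi_y$ to $K$ factors through $K/L_xL_y$. As $w$ inverts this
quotient,
\begin{equation}\label{sign}
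\chi_x(a)=\chi_y(a^w)=-\chi_y(a)\qquad\text{for all $a\in K_{xy}$.}
\end{equation}

By Lemmas \ref{basic}(4) and \ref{count}(1), there is a generic triple
$(a,x,y)$ with $\chi_x(a)\neq0$. Take $x'$ as in Lemma~\ref{count}(2). Since
$x$ and $x'$ have the same type over $a$, we have $\chi_{x'}(a)=\chi_x(a)$.
But $(x,x')$ is large, so \eqref{sign} gives $\chi_x(a)=-\chi_{x'}(a)$. As $p$
is odd, this is a contradiction.
\end{verification}

This completes the proof of part 2. From now on, $G$ is a counterexample to
part 1.

The group $M/M^\circ$ is nontrivial of odd order, and hence solvable. So there
are a prime $p$ dividing $2^n-1$ and a nonzero homomorphism
$\chi:M\to\Z/p\Z$ which is trivial on $M^\circ$. By Claim~\ref{ptorsion},
$P=U_p(N)$ is nontrivial. It is normal in $M$, and we write $P_x$ for the
corresponding normal subgroup of $M_x$.

\begin{claim}\label{notorus}
For $x\neq y$, the group $K_{xy}$ contains no nontrivial $q$-torus for any
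prime $q$.
\end{claim}

\begin{verification}
Let $\theta$ be such a torus. By Fact~\ref{tori}, $C_G^\circ(\theta)$ contains
a maximal 2-torus of $M_x$ and a maximal 2-torus of $M_y$. By Claims
\ref{faithful} and \ref{hole}, $C_G^\circ(\theta)\leq M_x$. So $K_{xy}$
contains an involution, a contradiction.
\end{verification}

\begin{claim}\label{moves}
$P_x$ fixes no point other than $x$.
\end{claim}

\begin{verification}
Suppose that $P_x\leq M_y$ with $y\neq x$. Conjugating by an involution which
interchanges $x$ and $y$, we get $P_y\leq M_x$. By Lemma~\ref{unipotent}(1),
the subgroup $P_xP_y$ of $K_{xy}$ is normalized by a maximal 2-torus of $M_x$
and by one of $M_y$. By Claims \ref{faithful} and \ref{hole},
$N_G^\circ(P_xP_y)\leq M_x$. Again $K_{xy}$ contains an involution.
\end{verification}

Let $Q$ have maximal rank among the groups $K_{xy}^\circ$. Whenever $x$ and
$y$ are distinct fixed points of $Q$, we have $K_{xy}^\circ=Q$. The quotients
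$K_{xy}/Q$ for these pairs form a uniformly definable family of finite sets,
so their orders are bounded. Choose such a pair $(x,y)$ for which the
$p$-part of $|K_{xy}:Q|$ is as large as possible, and let $B/Q$ be a Sylow
$p$-subgroup of $K_{xy}/Q$.

\begin{claim}\label{third}
$B$ fixes a point $y'\neq y$ such that $\chi_{y'}$ and $\chi_y$ agree on $B$.
\end{claim}

\begin{verification}
Put $R_0=P_x$ and $R_{i+1}=[R_i,B]$. These are definable connected subgroups
of $P_x$. By Claim~\ref{notorus} and Lemma~\ref{unipotent}(2), they are
eventually trivial. By Claim~\ref{moves}, $R_0\not\leq K_{xy}$. Let $R$ be the
last term which is not contained in $K_{xy}$. Then $[R,B]$ is a connected
subgroup of $K_{xy}$, so $[R,B]\leq Q$.

Take $g\in R\setminus K_{xy}$ and put $y'=y^g$. Since $g$ fixes $x$, we have
$y'\neq y$. For $b\in B$, the conjugate $gbg^{-1}$ lies in $bQ$, and
$Q\leq M_y^\circ$. Hence $b$ fixes $y'$, and
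$\chi_{y'}(b)=\chi_y(gbg^{-1})=\chi_y(b)$.
\end{verification}

Now $B\leq K_{yy'}$. By the choice of $Q$ and of $(x,y)$, the group $B/Q$ is a
Sylow $p$-subgroup of the finite group $K_{yy'}/Q$. The homomorphism
$\chi_y-\chi_{y'}$ from $K_{yy'}/Q$ to $\Z/p\Z$ vanishes on $B/Q$, so it is
zero. This contradicts Lemma~\ref{disagree}, and part 1 is proved. \qed

\section{Proof of the $L^*$ Theorem}\label{sec:Lstar}

A {\em $D$-group} is a group all of whose definable connected simple sections
have degenerate type. We write $\hat O(H)$ for the largest definable connected
normal $2^\perp$-subgroup of $H$. For a four-group $E\leq G$, put
$\Gamma_E=\gen{C_G^\circ(v):v\in E^\#}$.

\begin{fact}[\cite{BC08}]\label{BCgen}
Let $G$ be a simple $L^*$-group of odd type.
\begin{enumerate}
\item If $M$ is strongly embedded in $G$, then either $M$ is a $D$-group or
$M^\circ/\hat O(M^\circ)\cong\SL_2$.
\item Suppose that $m_2(G)\geq3$, and let $E$ be a four-subgroup of a Sylow
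2-subgroup $\Sigma$. Then $\pr_2(G)\geq2$ and
$\Gamma_E\leq\Gamma_{\Sigma,2}(G)$. If $\Gamma_E<G$, then $N_G(\Gamma_E)$ is
strongly embedded.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{BC22}]\label{BChigh}
A simple $L^*$-group of odd type which satisfies $\NTA$ and has Pr\"ufer
2-rank at least 3 is algebraic or has a definable strongly embedded subgroup.
\end{fact}

\begin{proposition}\label{residual}
Let $G$ be a simple $L^*$-group of odd type with Pr\"ufer 2-rank $n\geq2$.
Let $M$ be a definable strongly embedded subgroup, and $T$ a maximal 2-torus
of $M$.
\begin{enumerate}
\item $T$ acts nontrivially on a $T$-invariant definable connected simple
section of $M$ of degenerate type.
\item $\hat O(M^\circ)$ contains a nontrivial $p$-unipotent subgroup for every
prime $p$ dividing $2^n-1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $n\geq2$, Fact~\ref{BCgen}(1) shows that $M$ is a $D$-group.

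Let $S$ be generated by the conjugates of $d(T)$ under $M$, or equivalently
under $M^\circ$. By part 1 of the Pr\"ufer Rank Theorem, $S$ is not solvable.
So a maximal chain of definable connected $M^\circ$-invariant subgroups of $S$
has a nonabelian factor. Modulo its finite center, this factor is a simple
group $L$, necessarily of degenerate type. If $T$ centralized $L$, then so
would $S$, and $L$ would be abelian. This proves 1.

Put $N=\hat O(M^\circ)$, and let $A$ be a minimal nontrivial definable
connected normal subgroup of $M^\circ/N$. By the maximality of $N$, the group
$A$ contains an involution. If $A$ were nonabelian, it would be a finite
central extension of a simple group of degenerate type, against
Fact~\ref{degen}. So $A$ is abelian, and has only finitely many involutions.
Thus some involution of $M/N$ has a finite conjugacy class. All involutions of
$M/N$ are conjugate by Facts \ref{lift}(1) and \ref{conj}, so they are finite
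in number. Now 2 follows from part 2 of the Pr\"ufer Rank Theorem.
\end{proof}

The first conclusion of Proposition~\ref{residual} contradicts $\NTA$, because
$d(T)$ induces on the section a definable group of automorphisms containing a
nontrivial 2-torus. The second conclusion contradicts the alternative
hypothesis in the $L^*$ Theorem. So part 1 of that theorem holds under either
hypothesis. Part 2 then follows from Fact~\ref{BCgen}(2), and part 3 from
Fact~\ref{BChigh}. \qed

\small
\begin{thebibliography}{BC22}

\bibitem[ABC]{ABC} T.~Alt\i nel, A.~Borovik and G.~Cherlin,
{\em Simple Groups of Finite Morley Rank}, Amer. Math. Soc., 2008.

\bibitem[ABF]{ABF} T.~Alt\i nel, J.~Burdges and O.~Fr\'econ,
A Jordan decomposition for groups of finite Morley rank, arXiv:1009.3160.

\bibitem[Be]{Be} H.~Bender, Transitive Gruppen gerader Ordnung, in denen jede
Involution genau einen Punkt festl\"a\ss t,
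{\em J. Algebra} 17 (1971), 527--554.

\bibitem[BBC]{BBC} A.~Borovik, J.~Burdges and G.~Cherlin, Involutions in
groups of finite Morley rank of degenerate type,
{\em Selecta Math.} 13 (2007), 1--22.

\bibitem[BBN]{BBN} A.~Borovik, J.~Burdges and A.~Nesin, Uniqueness cases in
odd-type groups of finite Morley rank,
{\em J. London Math. Soc.} (2) 77 (2008), 240--252.

\bibitem[BN]{BN} A.~Borovik and A.~Nesin,
{\em Groups of Finite Morley Rank}, Oxford University Press, 1994.

\bibitem[Bu09]{Bu09} J.~Burdges, Signalizers and balance in groups of finite
Morley rank, {\em J. Algebra} 321 (2009), 1383--1406.

\bibitem[BC08]{BC08} J.~Burdges and G.~Cherlin, A generation theorem for
groups of finite Morley rank, {\em J. Math. Log.} 8 (2008); arXiv:0801.3957.

\bibitem[BC09]{BC09} J.~Burdges and G.~Cherlin, Semisimple torsion in groups
of finite Morley rank, {\em J. Math. Log.} 9 (2009); arXiv:0801.3953.

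\bibitem[BC22]{BC22} J.~Burdges and G.~Cherlin, $L^*$-groups of odd type with
restricted 2-toral actions I: High Pr\"ufer 2-rank, draft of September 2022,
available from the second author's web page.

\bibitem[BCJ]{BCJ} J.~Burdges, G.~Cherlin and E.~Jaligot, Minimal connected
simple groups of finite Morley rank with strongly embedded subgroups,
{\em J. Algebra} 314 (2007), 581--612.

\bibitem[Ch05]{Ch05} G.~Cherlin, Good tori in groups of finite Morley rank,
{\em J. Group Theory} 8 (2005), 613--621.

\bibitem[Ch24]{Ch24} G.~Cherlin, Around the algebraicity problem in odd type,
{\em Model Theory} 3 (2024), 505--538.

\bibitem[CJ]{CJ} G.~Cherlin and E.~Jaligot, Tame minimal simple groups of
finite Morley rank, {\em J. Algebra} 276 (2004), 13--79.

\bibitem[DJ]{DJ} A.~Deloro and E.~Jaligot, Involutive automorphisms of
$N_\circ^\circ$-groups of finite Morley rank,
{\em Pacific J. Math.} 285 (2016); arXiv:1504.04593.

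\bibitem[MP]{MP} D.~Macpherson and A.~Pillay, Primitive permutation groups of
finite Morley rank, {\em Proc. London Math. Soc.} (3) 70 (1995), 481--504.

\bibitem[Po]{Po} B.~Poizat, {\em Stable Groups}, Amer. Math. Soc., 2001.

\bibitem[PW]{PW} B.~Poizat and F.~Wagner, Liftez les Sylows!,
{\em J. Symbolic Logic} 65 (2000), 703--704.

\bibitem[Wa]{Wa} F.~Wagner, Fields of finite Morley rank,
{\em J. Symbolic Logic} 66 (2001), 703--706.

\end{thebibliography}
\end{document}
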